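# A short proof that every $O(p,q)$-invariant valuation has an invariant Crofton formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faifman proved that every translation-invariant, $O(p,q)$-invariant generalized valuation is given by an invariant Crofton distribution. We give a short proof that treats all signatures and degrees at once. We move the Euclidean Crofton measure by a one-parameter group and continue it to imaginary time. Taylor's formula then produces the required distribution. An average over a $2$-sphere shows that this distribution and its conjugate give all invariant valuations. In particular, the Bernig–Faifman classification of these valuations is reproved rather than assumed.

## 1. Introduction

Let $n=p+q$, $J=\operatorname{diag}(I_p,-I_q)$ and $G=O(p,q)=\{g:g^TJg=J\}$. Put $\overline G=G\ltimes\mathbb R^n$. Write $\mathrm{Val}_k^{-\infty}$ for the translation-invariant generalized valuations of degree $k$ on $\mathbb R^n$, and $\mathcal M^{-\infty}(\mathrm{AGr}_{n-k})$ for the distributions on the manifold of affine $(n-k)$-planes. The Crofton map $\mathrm{Cr}$ extends the formula
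$$\mathrm{Cr}(\mu)(K)=\int\chi(K\cap \overline E)\,d\mu(\overline E)$$
from translation-invariant measures to translation-invariant distributions.

**Theorem** (Faifman [F, Theorem 2]). *For all $p,q\ge0$ and $0\le k\le n$, the map*
$$\mathrm{Cr}:\mathcal M^{-\infty}(\mathrm{AGr}_{n-k})^{\overline G}\longrightarrow(\mathrm{Val}_k^{-\infty})^G$$
*is surjective.*

### Previous proofs

Alesker and Faifman [AF] treated Lorentzian signature. Bernig and Faifman [BF] classified the invariant valuations in every signature and found invariant Crofton formulas in signature $(2,2)$. Their classification uses an analysis of invariant currents, an induction on $p+q$, and Hermitian integral geometry.

Faifman's proof of the general theorem starts from that classification. It also uses Muro's description of the meromorphic families $|\det|^s$ on symmetric matrices, new Selberg-type integrals, and restriction and projection of Crofton distributions under wave front conditions.

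Bernig, Faifman and Solanes [BFS] later found explicit Crofton formulas in all pseudo-Riemannian space forms by analytic continuation in the metric. Their argument uses Muro's distributions, a convergence analysis identifying them with boundary values, restriction of Crofton distributions, and a Hadwiger-type classification combined with the template method. The flat case is obtained as a limit of curved ones.

### What is new

The theorem is known, and the contribution of this paper is its proof, which needs none of the tools just listed.

* **Existence (§3).** The distribution is defined by one Taylor formula with an absolutely convergent remainder. Its invariance and its valuation are read off from the Euclidean measure. Its singularities never have to be examined.
* **Completeness (§4).** A scaling argument reduces an invariant valuation to finitely many constants. All the relations between these constants follow from Archimedes' theorem that a coordinate on $S^2$ is uniformly distributed.

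The only input from valuation theory is the general relation between the Crofton map, the Klain map and the cosine transform. It is stated in §2 and does not involve $G$. We do not treat the curved spaces of [BFS].

The idea of continuing the Euclidean Crofton measure in the metric comes from [BFS]. Obtaining invariant distributions from spherical vectors at imaginary time is a known device in representation theory [GKO], and the passage from polynomial growth to boundary values is classical [H, §3.1]. The scaling argument is a form of the orbit analysis in [AF, BF], and the reduction to signature $(2,2)$ also occurs in [BF]. The use of $S^2\times S^2$ to study the cosine transform goes back to Goodey and Howard [GH].

## 2. The setting in coordinates

We use complex scalars; the real statement follows by taking real parts. For $k=0$ and $k=n$, the valuations are the multiples of $\chi$ and of volume. They are given by a point mass and by Lebesgue measure, respectively. From now on $1\le k\le n-1$.

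Let $M$ be the set of real $n\times k$ matrices of rank $k$. Let $\mathrm{St}=\{X\in M:X^TX=I\}$, with its $O(n)$-invariant probability measure $dX$. A function or generalized function $f$ on $M$ has *weight one* if
$$f(Xa)=|\det a|\,f(X)\qquad(a\in GL_k(\mathbb R)).$$
Equivalently, $f(X)=\det(X^TX)^{1/2}f_0(\operatorname{span}X)$ for some $f_0$ on the Grassmannian $\mathrm{Gr}_k$. We identify $f$ with $f_0$.

Denote the smooth, continuous and generalized functions of weight one by $\mathcal C^\infty\subset\mathcal C\subset\mathcal C^{-\infty}$. Put $\|f\|=\max_{\mathrm{St}}|f|$. We call $u\in\mathcal C^{-\infty}$ *invariant* if $u(g\,\cdot)=u$ for all $g\in G$.

**Crofton distributions.** The fibres of $X^T:\mathbb R^n\to\mathbb R^k$ are parallel $(n-k)$-planes. A test function $\varphi$ on $\mathrm{AGr}_{n-k}$ therefore gives an element of $\mathcal C^\infty$:
$$f(X)=\int_{\mathbb R^k}\varphi(\{v:X^Tv=t\})\,dt.$$
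The translation-invariant distributions are exactly those that factor through this fibre integration. We thus identify them with the continuous linear functionals $\mu\in(\mathcal C^\infty)'$.

Replacing $\varphi$ by $\varphi\circ g$ replaces $f$ by $f(g^{-T}\cdot)$, and $G$ is stable under $g\mapsto g^{-T}$. So $\overline G$-invariance means
$$\langle\mu,f(g\,\cdot)\rangle=\langle\mu,f\rangle\qquad(g\in G,\ f\in\mathcal C^\infty).$$
We call such a $\mu$ *invariant*.

**The cosine transform.** Put $C_Y(X)=|\det(X^TY)|=C_X(Y)$. For $h\in\mathcal C^\infty$ let
$$Th(Y)=\int_{\mathrm{St}}C_Y(X)h(X)\,dX.$$
This is a convolution over $O(n)$, so it maps $\mathcal C^\infty$ continuously to itself. It extends to $T:(\mathcal C^\infty)'\to\mathcal C^{-\infty}$ by
$$\langle T\mu,h\,dY\rangle=\langle\mu,Th\rangle.$$
If $\mu$ is a measure, Fubini's theorem gives $T\mu(Y)=\langle\mu,C_Y\rangle$.

The Klain function of an even continuous valuation $\phi$ of degree $k$ is $\mathrm{Kl}\,\phi(Y)=\phi(Y[0,1]^k)$. We use the following standard description of the space $\mathrm{Val}_k^{+,-\infty}$ of even generalized valuations.

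**Fact** ([AF, §4]; recalled in [F, §2.1]). *The Crofton and Klain maps extend to $GL_n(\mathbb R)$-equivariant maps*
$$(\mathcal C^\infty)'\xrightarrow{\ \mathrm{Cr}\ }\mathrm{Val}_k^{+,-\infty}\xrightarrow{\ \mathrm{Kl}\ }\mathcal C^{-\infty}.$$
*The first is surjective, the second is injective, and $\mathrm{Kl}\circ\mathrm{Cr}=T$.*

**The functions $\kappa_b$.** For a real symmetric $k\times k$ matrix $S$, let $w_b(S)=|\det S|^{1/2}$ if $S$ has exactly $b$ negative eigenvalues, and $w_b(S)=0$ otherwise. This function is continuous. Hence
$$\kappa_b(Y)=w_b(Y^TJY)$$
is an invariant element of $\mathcal C$. It is nonzero precisely when $b$ belongs to
$$\mathcal I=\{b\in\mathbb Z:\max(0,k-p)\le b\le\min(k,q)\}.$$
Set $\kappa=\sum_{b\in\mathcal I}i^b\kappa_b$.

## 3. Existence

**Proposition 1.** *There is an invariant $\nu\in(\mathcal C^\infty)'$ with $T\nu=\kappa$.*

*Proof.* For $X\in\mathrm{St}$, let $\lambda_1(X),\dots,\lambda_k(X)\in[-1,1]$ be the eigenvalues of $X^TJX$. In the strip $|\operatorname{Im}z|<\pi/2$, each number $\cosh z+\lambda_j\sinh z$ has positive real part, since it is a convex combination of $e^z$ and $e^{-z}$. Using principal powers, define a complex measure $m_z$ by
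$$\langle m_z,f\rangle=e^{zk(p-q)/2}\int_{\mathrm{St}}f(X)\prod_{j=1}^k\bigl(\cosh z+\lambda_j(X)\sinh z\bigr)^{-(n+1)/2}\,dX.\tag{1}$$
For every $f\in\mathcal C$, this is holomorphic in the strip. We will take $\nu$ to be a multiple of the limit of $m_z$ at $z=i\pi/2$.

**Step 1: real time.** For real $z$ and $g=e^{zJ/2}$, we claim that
$$\langle m_z,f\rangle=\int_{\mathrm{St}}f(g^{-1}X)\,dX.\tag{2}$$

Let $X\in\mathrm{St}$ and $E=\operatorname{span}X$. The map $g$ multiplies volume on $E$ by
$$\rho=\det(X^Te^{zJ}X)^{1/2}=\prod_j\bigl(\cosh z+\lambda_j(X)\sinh z\bigr)^{1/2},$$
and volume on $\mathbb R^n/E$ by $\det g/\rho$. Since $T_E\mathrm{Gr}_k=\operatorname{Hom}(E,\mathbb R^n/E)$, the Jacobian of $g$ on $\mathrm{Gr}_k$ at $E$ is
$$\rho^{-(n-k)}(\det g/\rho)^k=(\det g)^k\rho^{-n}.$$
The integrand in (2) takes the value $\rho^{-1}f(E)$ at the subspace $gE$. As $\det g=e^{z(p-q)/2}$, changing variables turns the right side of (2) into (1).

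**Step 2: three identities.** For a real $n\times n$ matrix $B$, put $D_Bf(X)=\frac{d}{ds}\big|_{s=0}f(e^{sB}X)$. This is a first-order differential operator on $\mathcal C^\infty$, and it is linear in $B$. By $O(n)$-invariance and homogeneity, there is a constant $\gamma>0$ with
$$\int_{\mathrm{St}}C_Y(X)\,dX=\gamma\det(Y^TY)^{1/2}\qquad(Y\in M).$$

We claim that for $f\in\mathcal C^\infty$, real antisymmetric $\Omega$, $Y\in\mathrm{St}$ and all $z$ in the strip,
$$\frac d{dz}\langle m_z,f\rangle=-\tfrac12\langle m_z,D_Jf\rangle,\tag{3}$$
$$\cosh z\,\langle m_z,D_\Omega f\rangle=\sinh z\,\langle m_z,D_{J\Omega}f\rangle,\tag{4}$$
$$Tm_z(Y)=\gamma\prod_j\bigl(\cosh z-\lambda_j(Y)\sinh z\bigr)^{1/2}.\tag{5}$$
All terms are holomorphic, so it suffices to check real $z$, where (2) applies.

Identity (3) is the derivative of (2).

For (4), put $B=g^{-2}\Omega=\cosh z\,\Omega-\sinh z\,J\Omega$. The matrix $\Omega'=g^{-1}\Omega g^{-1}$ is antisymmetric, and $e^{sB}g^{-1}=g^{-1}e^{s\Omega'}$. By the rotation invariance of $dX$, the integral $\int f(e^{sB}g^{-1}X)\,dX$ is independent of $s$. Thus $\langle m_z,D_Bf\rangle=0$, which is (4).

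For (5), note that $C_Y(g^{-1}X)=C_{g^{-1}Y}(X)$. So (2) gives $Tm_z(Y)=\gamma\det(Y^Te^{-zJ}Y)^{1/2}$.

**Step 3: the limit.** Let $N=\lceil k(n+1)/2\rceil$. For $0\le s<\pi/2$ and real $\lambda$, we have $|\cos s+i\lambda\sin s|\ge\cos s$. Hence (1) gives
$$|\langle m_{is},f\rangle|\le(\cos s)^{-N}\|f\|.$$
Put $L=-\frac i2D_J$ and let $f\in\mathcal C^\infty$. By (3) and Taylor's formula, for $0\le t<\pi/2$,
$$\langle m_{it},f\rangle=\sum_{j=0}^N\frac{t^j}{j!}\langle m_0,L^jf\rangle+\frac1{N!}\int_0^t(t-s)^N\langle m_{is},L^{N+1}f\rangle\,ds.\tag{6}$$
Since $t-s\le\frac\pi2-s\le\frac\pi2\cos s$, the integrand is bounded by $(\pi/2)^N\|L^{N+1}f\|$. The right side of (6) therefore makes sense at $t=\pi/2$, where it defines a distribution $m$ of order at most $N+1$. By dominated convergence, $m_{it}\to m$ weakly as $t\uparrow\pi/2$.

**Step 4: properties of the limit.** Letting $z=it\to i\pi/2$ in (4) gives $\langle m,D_{J\Omega}f\rangle=0$. The matrices $J\Omega$ form the Lie algebra of $G$, so $m$ is invariant under the identity component. By (1) it is also invariant under $O(p)\times O(q)$, which meets every component of $G$. Hence $m$ is invariant.

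Next, for $\lambda\in[-1,1]$ the numbers $(\cos t-i\lambda\sin t)^{1/2}$ have modulus at most $1$ and tend to $|\lambda|^{1/2}e^{-i\pi\operatorname{sgn}(\lambda)/4}$. If $Y^TJY$ is invertible with $b$ negative eigenvalues, the product of the $k$ phases is $e^{-i\pi k/4}i^b$. Since $T$ is weakly continuous, (5) and dominated convergence give
$$Tm=\gamma e^{-i\pi k/4}\kappa.$$
Take $\nu=\gamma^{-1}e^{i\pi k/4}m$. ∎

## 4. Completeness

**Lemma 2.** *Every invariant $u\in\mathcal C^{-\infty}$ has the form $\sum_{b\in\mathcal I}c_b\kappa_b$.*

*Proof.* Consider the Gram map $\Phi(Y)=Y^TJY$ from $M$ to the symmetric $k\times k$ matrices. Its differential is $Z\mapsto Y^TJZ+(Y^TJZ)^T$, which is surjective because $Y^TJ$ has rank $k$. So $\Phi$ is a submersion onto an open set $U$, and $U$ is stable under the congruences $S\mapsto a^TSa$.

By Witt's extension theorem, the fibres of $\Phi$ are the $G$-orbits. Hence $u=\Phi^*w$ for a unique generalized function $w$ on $U$. Indeed, for a local section $\sigma$ of $\Phi$, the pull-back of $u$ under the submersion $(g,S)\mapsto g\sigma(S)$ is independent of $g$. The weight condition becomes
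$$w(a^TSa)=|\det a|\,w(S)\qquad(a\in GL_k(\mathbb R)).\tag{7}$$

The invertible matrices in $U$ form one congruence orbit for each $b\in\mathcal I$. On each of them $|\det S|^{-1/2}w$ is invariant under a transitive group action, so it is a constant $c_b$. After subtracting $\sum c_bw_b$, we may assume that $w$ satisfies (7) and is supported on singular matrices. It remains to show that $w=0$.

Suppose not, and choose $S_0\in\operatorname{supp}w$ of maximal rank $r<k$. By (7) we may assume that $S_0=\operatorname{diag}(A_0,0)$, with $A_0$ invertible of size $r$. Use the Schur complement coordinates
$$S=\begin{pmatrix}I&B\\0&I\end{pmatrix}^{T}\begin{pmatrix}A&0\\0&R\end{pmatrix}\begin{pmatrix}I&B\\0&I\end{pmatrix},$$
with $A$ near $A_0$, $B$ arbitrary, and $R$ in a small ball about $0$. If $r=0$, only $R$ is present.

Since $\operatorname{rank}S=r+\operatorname{rank}R$, in this chart $w$ is supported on $\{R=0\}$. Applying (7) with block unipotent $a$ shows that $w$ is independent of $B$. Applying it with $a=\operatorname{diag}(I_r,tI_{k-r})$ then gives
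$$w(A,t^2R)=t^{k-r}w(A,R)\qquad(0<t<1).$$

Pair $w$ with any test function of $A$. The result is a generalized function of $R$ that is supported at $0$ and homogeneous of positive degree. A generalized function supported at $0$ is a finite combination of derivatives of Dirac's delta [H, Theorem 2.3.4], and these are all homogeneous of negative degree. So the result is zero. Thus $w$ vanishes near $S_0$, a contradiction. ∎

**Lemma 3.** *If $u=\sum_{b\in\mathcal I}c_b\kappa_b$ equals $T\mu$ for some $\mu\in(\mathcal C^\infty)'$, then $c_b+c_{b+2}=0$ whenever $b,b+2\in\mathcal I$.*

*Proof.* Fix such a $b$. We have $0\le b\le q-2$ and $0\le k-2-b\le p-2$. So there are mutually orthogonal coordinate subspaces $W$ and $F$ of signatures $(2,2)$ and $(k-2-b,b)$. Identify $W$ with $\mathbb R^4$ so that $J|_W=\operatorname{diag}(1,1,-1,-1)$.

For $\xi\in\Lambda^2W$ put
$$x=(\xi_{12}+\xi_{34},\ \xi_{13}-\xi_{24},\ \xi_{14}+\xi_{23}),\qquad
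y=(\xi_{12}-\xi_{34},\ \xi_{13}+\xi_{24},\ \xi_{14}-\xi_{23}).$$
The Euclidean inner product becomes $\langle\xi,\xi'\rangle=\frac12(x\cdot x'+y\cdot y')$, and the Plücker relation becomes $|x|=|y|$. So the unit decomposable bivectors correspond to the pairs $(x,y)\in S^2\times S^2$. Let $E(x,y)\subset W$ be the corresponding plane. For $f\in\mathcal C$ define
$$\mathcal Af(x)=\int_{S^2}f\bigl(E(x,y)\oplus F\bigr)\,dy,$$
where $dy$ is the uniform probability measure. By Archimedes' theorem, $y\cdot y'$ is uniformly distributed on $[-1,1]$ for each $y'\in S^2$. Let $\mathcal P$ be the finite-dimensional space of quadratic forms on $\mathbb R^3$, restricted to $S^2$.

**Step 1: $\mathcal Au\in\mathcal P$.** Fix $X\in\mathrm{St}$, and let the columns of $Z$ be an orthonormal basis of $F$. The $2$-form
$$(v,v')\mapsto\det(X^Tv,\,X^Tv',\,X^TZ)$$
on $W$ is decomposable. Indeed, either it is zero, or it is the pull-back of an area form on the plane $\mathbb R^k/\operatorname{span}(X^TZ)$. Hence
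$$C_X\bigl(E(x,y)\oplus F\bigr)=c\,|x\cdot x'+y\cdot y'|$$
for some $c\ge0$ and $x',y'\in S^2$ depending on $X$. It follows that
$$\mathcal AC_X(x)=\frac c2\int_{-1}^1|x\cdot x'+s|\,ds=\frac c2\bigl(|x|^2+(x\cdot x')^2\bigr).$$
Thus $\mathcal AC_X\in\mathcal P$. Integrating over $X$ gives $\mathcal ATh\in\mathcal P$ for all $h\in\mathcal C^\infty$.

Now convolve $\mu$ with a smooth approximate identity on $O(n)$. This gives smooth measures $h_j\,dX$. Since $T$ commutes with $O(n)$ and $u$ is continuous, $Th_j\to u$ uniformly. As $\mathcal P$ is closed, $\mathcal Au\in\mathcal P$.

**Step 2: computing $\mathcal Au$.** Let $v,v'$ be a Euclidean orthonormal basis of $E(x,y)$ with $\xi=v\wedge v'$, and let $S$ be its Gram matrix with respect to $J$. The Cauchy–Binet formula and the identity $v_j^2+(v'_j)^2=\sum_l\xi_{jl}^2$ give
$$\det S=2(\xi_{12}^2+\xi_{34}^2)-1=x_1^2+y_1^2-1,\qquad
\operatorname{tr}S=2(\xi_{12}^2-\xi_{34}^2)=2x_1y_1.$$
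If $S$ has $j$ negative eigenvalues, then $u(E(x,y)\oplus F)=c_{b+j}|\det S|^{1/2}$.

For $|y_1|<\sqrt{1-x_1^2}$, the matrix $S$ is indefinite. On the two intervals where $|y_1|>\sqrt{1-x_1^2}$, it is positive definite on one and negative definite on the other. Integrating over $y_1$ gives
$$\mathcal Au(x)=\frac\pi4c_{b+1}(1-x_1^2)+(c_b+c_{b+2})H(x_1),$$
where
$$H(t)=\frac12\int_{\sqrt{1-t^2}}^1\sqrt{t^2+s^2-1}\,ds.$$

The function $1-x_1^2=x_2^2+x_3^2$ belongs to $\mathcal P$. In the integral defining $H$, the integrand is at most $|t|$ and the interval has length at most $t^2$. So
$$0<H(t)\le\tfrac12|t|^3\qquad(0<|t|\le1).$$
A quadratic form that is $O(|\theta|^3)$ along the circle $(\sin\theta,\cos\theta,0)$ as $\theta\to0$ vanishes on that whole circle. Hence $H(x_1)\notin\mathcal P$, and Step 1 forces $c_b+c_{b+2}=0$. ∎

## 5. Proof of the theorem

Let $\phi\in(\mathrm{Val}_k^{-\infty})^G$. It is even, because $-I\in G$. By the Fact, $\mathrm{Kl}\,\phi$ is invariant and lies in the image of $T$. Lemmas 2 and 3 give
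$$\mathrm{Kl}\,\phi=\sum_{b\in\mathcal I}c_b\kappa_b,\qquad c_{b+2}=-c_b\quad(b,b+2\in\mathcal I).$$
Since $\mathcal I$ is an interval of integers, there are $\alpha,\beta\in\mathbb C$ with $c_b=\alpha i^b+\beta(-i)^b$ for all $b\in\mathcal I$.

The transform $T$ commutes with complex conjugation, so Proposition 1 gives
$$\mathrm{Kl}\,\phi=\alpha\kappa+\beta\bar\kappa=T(\alpha\nu+\beta\bar\nu)=\mathrm{Kl}\,\mathrm{Cr}(\alpha\nu+\beta\bar\nu).$$
As $\mathrm{Kl}$ is injective,
$$\phi=\mathrm{Cr}(\alpha\nu+\beta\bar\nu).$$
The distribution $\alpha\nu+\beta\bar\nu$ is $\overline G$-invariant. ∎

**Remark.** For $p,q\ge1$ and $1\le k\le n-1$, the interval $\mathcal I$ has at least two elements, so $\kappa$ and $\bar\kappa$ are linearly independent. The proof therefore also recovers the $O(p,q)$ case of [BF, Theorems 2 and 3]: the space $(\mathrm{Val}_k^{-\infty})^G$ has dimension two, and its Klain functions are spanned by $\operatorname{Re}\kappa$ and $\operatorname{Im}\kappa$.
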